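# Low-temperature morphological transition and wetting in wide magnetic Eden films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the irreversible growth of a three-dimensional magnetic Eden film between two walls carrying opposite surface fields $\pm H$. The phase diagram of this model is known from simulations of small films at temperatures $T\ge 0.5$. Here its low-temperature end is treated rigorously, for arbitrarily wide films and for lengths up to $\exp(e^{\gamma/T})$ with a small $\gamma>0$. The growth mode changes at exactly $H=1/2$. Below this field the film is ordered and nonwet, and it advances everywhere at speed $\exp[(2+o(1))/T]$. Above it, a wall advances at speed $\exp[(H+3/2+o(1))/T]$, outruns the bulk, and sets the speed of long films. For every $H>1/2$, a finite nucleus on the opposite wall of a wide film produces a wetting layer whose thickness grows linearly. For $H>0.99$ such a layer forms spontaneously, so that wetting occurs below the field $H=1$ suggested by energy balance.

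## 1 Introduction

In equilibrium, wetting is decided by comparing free energies. In an irreversibly growing material it is decided by the rates at which the competing phases advance. A simple setting for this problem is the magnetic Eden model (MEM) of Ausloos, Vandewalle and Cloots [2], in which Eden growth [1] deposits Ising spins that never flip.

Candia and Albano [3] simulated the MEM between competing walls and extrapolated a phase diagram with six regions. It contains a wetting line, and morphological lines across which growth at a wall overtakes growth in the bulk. Their data cover widths $L\le48$ and temperatures $T\ge0.5$. For $T\to0$ they expected no new features, and they inferred the wetting field $H=1$ from energetics. Strips and corners have also been simulated [4]. The review [5] records exact solutions only for the one-dimensional chain, and I know of no published rigorous result on this phase diagram.

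Much more is known for a single species whose filling rate increases with the number of occupied neighbors. Such models were analyzed by Kesten and Schonmann [6], Dehghanpour and Schonmann [7], Cerf and Manzo [8], and Bollobás et al. [9]. The dimensional recursion of [8] predicts both speed exponents found below, provided that spins of the wrong sign are ignored. That a fast line can deform a growth front is also familiar [10].

Wrong spins cannot simply be ignored, however. They appear at a positive rate all over the front, slow down their neighbors, and can found domains of their own. They also destroy the monotonicity on which the single-species theory rests.

The aim of this work is to control these spins and so locate the morphological transition. The main step shows that the front seals off every minority droplet before it becomes large. I use the box-merging argument of Aizenman and Lebowitz [11], and I adapt face-by-face growth estimates from [7,8]. Enclosing a slow competitor is in the spirit of Sidoravicius and Stauffer [12]. All estimates are proved here.

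Section 2 defines the model and the method, Section 3 states and proves the results, and Section 4 gives the conclusions.

## 2 The model and the method

The sites are $x=(i,j,k)$, with $i$ periodic modulo $L$, $1\le j\le L$, and height $k\ge1$. The seed is the plane $k=1$, filled with up spins. The field $h_x$ equals $H\ge0$ on the wall $j=1$, equals $-H$ on the wall $j=L$, and vanishes elsewhere. We take $J=k_B=1$ and $\beta=1/T$.

A perimeter site is an empty site with an occupied nearest neighbor. It receives the spin $\sigma=\pm1$ at rate

$$e^{\beta\sigma\phi_x},\qquad \phi_x=h_x+\sum_{y\sim x,\ y\text{ occupied}}S_y. \tag{1}$$

The sequence of deposits is exactly the process of [3]. We write $t_x$ for the deposition time of $x$ and $M(t)$ for the greatest occupied height. Distances and diameters use the maximum norm. Constants $C,c>0$ do not depend on $\beta$ or $L$, and $\beta$ is always large.

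**Marks.** For each site and each sign, take an independent Poisson process of unit intensity of points $(t,U)\in(0,\infty)^2$, called marks. A mark of sign $\sigma$ fills a perimeter site if $U\le e^{\beta\sigma\phi_x}$. A *$q$-mark* is a mark with $U\le e^{\beta q}$.

Only $(H+6)$-marks can act, and they arrive at rate $\nu=2e^{\beta(H+6)}$ per site. A difference between two films built from the same marks can travel only along a path that receives such marks in chronological order. The probability that such a path of $m$ distinct sites ends at a given site within time $t$ is at most $(6\nu t)^m/m!$. With

$$L_0=\lceil e^{\beta(H+7)}\rceil,$$

this gives the following finite-speed property.

**(F)** Let $t\ge1$. Two films with the same marks, fields and seed within distance $tL_0/4$ of $x$ agree at $x$ up to time $t$, except with probability at most $e^{-ctL_0}$.

**Scales.** Fix $H\ne1/2$ and let $\kappa=\min(|H-1/2|,1/2)$. Set $\eta=H$ if $H<1/2$, and $\eta=0$ otherwise. Choose $0<a\le\kappa/20$ and define

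$$n=\lfloor e^{a\beta}\rfloor,\quad \ell=\lfloor e^{\beta/2}\rfloor,\quad W=n^2\ell,\quad R=n^3\ell,\quad \mathcal N=e^{\sqrt n},$$

$$\tau=n^4e^{-3\beta/2},\quad \tau_*=n^4\tau,\quad \Delta=n^4e^{-\beta(1+H)},\quad w=n^{13}e^{2\beta}.$$

For $b\in\{0,H\}$ put

$$V_b=e^{\beta\max(2,\,b+3/2)},\qquad \delta_b=n^{-7}/V_b,$$

and let $b_x$ equal $b$ on the walls and $0$ elsewhere. We have $n^{20}\le e^{\beta\kappa}$. In particular, for $H>1/2$,

$$w\Delta\le\ell,\qquad \Delta\le\tau,\qquad \Delta/W\le 2n^2/V_H. \tag{2}$$

**Regularity of the marks.** The lemmas below concern widths $L_0\le L\le\mathcal N$, times up to $\mathcal N$, and heights up to $\mathcal N^2$. In this window the following statements hold together with probability at least $1-e^{-cn}$.

* **(G1)** Let $q\in\{1,2,3\}+\{0,-\eta,H\}$. Every rectangle $F$ with sides at most $6\ell$ receives a $q$-mark of each sign in every time interval of length $ne^{-\beta q}/|F|$. Segments and single sites count as rectangles.
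* **(G2)** In any time interval of length $\tau_*$, every cube of side $2n+1$ receives fewer than $n/2$ $(1+\eta)$-marks, and every cube of side $R$ receives fewer than $n$ $(\eta-1)$-marks.
* **(G3)** In any time interval of length $\delta_b$, every $4\ell\times4\ell\times n^6$ box of height $n^6$ receives fewer than $n$ $(1+b_x)$-marks.
* **(G4)** Let $\rho=\lfloor\ell/(6n^5)\rfloor$. Take $\rho$ consecutive rows, none lying in a wall, of a horizontal rectangle with sides at most $2\ell$. They do not receive $(2+b_x)$-marks in chronological order within a time $\delta_b$.
* **(G5)** No path of $L_0/4$ distinct sites receives $(H+6)$-marks in chronological order within unit time.

To verify these, place the time intervals on grids, halving their length in (G1) and doubling it elsewhere. The number of cases is polynomial in $\mathcal N$, so it suffices that each case fail with probability at most $e^{-cn}$.

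In (G1) a case fails with probability $e^{-n/2}$. The Poisson means in (G2) and (G3) are at most $Cn^{11}e^{\beta(\eta-1/2)}$, $Cn^{17}e^{\beta(\eta-1)}$ and $C/n$, and all three tend to zero. In (G4) a row contains at most one wall site and so receives marks at rate at most $C\ell V_b$. The failure probability is then at most $(C\ell n^{-7})^\rho/\rho!\le(C/n^2)^\rho$, and $\rho\ge n$. Finally, (G5) follows from the path bound above. It also keeps the cluster inside the window.

We assume (G1)–(G5) from now on.

## 3 Results and discussion

In [3] the growth modes are distinguished by contact angles measured at the lattice scale. We use a macroscopic criterion and compare the speeds of the walls and of the bulk. For a site $x$ of height $k$, define the speed exponent

$$\alpha_x=T\ln(k/t_x).$$

**Theorem 1 (growth modes).** Fix $H\ne1/2$ and $\varepsilon>0$. There is $\gamma>0$ such that each statement below holds with probability tending to one as $T\to0$. The convergence is uniform in $L\ge L_0$ and in the choice of $x$ with $L_0\le k\le\exp(e^{\gamma/T})$.

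* (a) If $H<1/2$, then $S_x=+1$ and $|\alpha_x-2|\le\varepsilon$. This includes sites on either wall.
* (b) Let $H>1/2$ and $L\ge kL_0$ (wide films). At $j=\lfloor L/2\rfloor$ we have $|\alpha_x-2|\le\varepsilon$. At $j=1$ we have $|\alpha_x-(H+3/2)|\le\varepsilon$. In both places $S_x=+1$.
* (c) Let $H>1/2$ and $k\ge LL_0$ (long films). Then $|\alpha_x-(H+3/2)|\le\varepsilon$, whatever the value of $j$.

**Theorem 2 (wetting).** Let $H>1/2$ and $L\ge kL_0$. In each case below, $S_x=-1$ with probability tending to one as $T\to0$, uniformly in $L$ and $x$.

* (a) Fix $0<\varepsilon\le1/4$ and let $r=\lceil e^{(\max(1-H,0)+\varepsilon)/T}\rceil$. Add to the seed a column of down spins at $(0,L,2),\dots,(0,L,r+1)$. For a suitable $\gamma>0$, take
$$L_0\le k\le\exp(e^{\gamma/T}),\qquad |i|\le k/2,\qquad L-j\le ke^{-\varepsilon/T}.$$
* (b) Keep the flat seed of up spins, and fix $0<\gamma<1/100$ and $H>1-\gamma$. Take
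$$k=\lfloor\exp(e^{\gamma/T})\rfloor,\qquad L-j\le ke^{-1/(2T)}.$$

Theorems 1(a), 1(b) and 2 place no upper bound on $L$. They therefore also hold when $L\to\infty$ is taken first.

We first study finite films in the window of Section 2, and afterwards remove the bound on $L$. We will also need auxiliary films in which one or both wall fields are switched off.

**Closed sites and defects.** Fix a *majority* sign $s$ with $sh_x\ge-\eta$ at every site.

A site is *closed* if it is occupied, or if it belongs to a connected component of empty sites of diameter less than $W$. Closed sites stay closed. An occupied site is *exposed* if it was present initially, or if it was not closed just before its deposition. The earlier occupied neighbors of an exposed deposit are exposed. A *defect* is an exposed site of spin $-s$.

If $x$ is not closed, all its closed neighbors are occupied and exposed. Equation (1) therefore gives the growth rule:

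**(R)** A site with $q\ge1$ closed neighbors and no defect neighbor is closed after any majority $(q+sh_x)$-mark.

We use two kinds of initial condition. In a *pure start* there are no initial defects, and we set $g(t)=0$. In a *mixed start* we have $\eta=0$ and all initial defects have height at most $g_0$. We then set

$$g(t)=g_0+n^6\lfloor t/\delta_0\rfloor\le g_0+wt.$$

A defect is *rooted* if it is initial, or was deposited at height at most $g(t_x)$, or has an earlier rooted neighbor. All other defects are *strays*. The earlier defect neighbors of a stray are strays, and in a pure start every defect is a stray.

**Lemma 1 (strays are sparse).** Suppose that, among the strays present at time $\theta$, any two within distance $R$ were deposited within time $\tau_*$ of each other. Then each of them lies within distance $n$ of a stray deposited by an $(\eta-1)$-mark. Those in any cube of side $R/2$ are covered by fewer than $n$ balls of radius $n$.

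*Proof.* We use the merging procedure of [11]. Start with finitely many points, and repeatedly replace two boxes at distance at most $d$ by their bounding box. A box made from $p$ points has diameter at most $d(p-1)$. The first box whose diameter exceeds $D$ has diameter at most $2D+d$.

Apply this with $d=2$ to the strays that have at most one earlier stray neighbor. Each of these used a $(1+\eta)$-mark. The first box of diameter at least $n$ would have diameter at most $2n$ and contain more than $n/2$ such strays. This contradicts (G2), so all boxes have diameter less than $n$.

A site outside the final boxes has at most one neighbor in their union. By induction on the order of deposition, the boxes contain all strays. Thus each connected component of strays has diameter less than $n$.

The first site of a component had only majority spins among its occupied neighbors, so it used an $(\eta-1)$-mark. The second part of (G2) bounds the number of components. ∎

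**Lemma 2 (upper bound on the advance).** Let $b\in\{0,H\}$, and let $Z$ be a set with at most $n^5$ sites in any cube of side $4\ell$. Let $\Sigma$ be a set of sites occupied at time $t+\delta_b$. Suppose that every $x\in\Sigma$ above height $g$

* was deposited after time $t$,
* has some number $q\ge1$ of earlier neighbors in $\Sigma$, and
* used a $(q+b_x)$-mark, unless $x\in Z$.

Then $\Sigma$ lies below height $g+n^6$.

*Proof.* Suppose not. Call *new* the deposits of $\Sigma$ above height $g$, up to and including the first one at height $g+n^6$. Call a site with height in $(g,g+n^6]$ a *source* if it lies in $Z$ or receives a $(1+b_x)$-mark during $(t,t+\delta_b]$. A new site that is not a source has at least two earlier neighbors in $\Sigma$, and at least one of them is new.

Project onto the $(i,j)$ plane. By (G3), at most $2n^5$ sources project into any square of side $4\ell$. Merge the projected sources with $d=3\rho$. The first rectangle of diameter greater than $\ell$ would have diameter at most $3\ell$. It would then be made from at most $2n^5$ sources, so its diameter would be at most $6\rho n^5\le\ell$, which is absurd. The final rectangles thus have diameter at most $\ell$ and mutual distances greater than $3\rho$.

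We claim that every new site projects to within distance $\rho$ of a final rectangle. Otherwise, the first one that does not lies $\rho+1$ steps beyond some side of a final rectangle $X$.

For $1\le m\le\rho$, consider the first new site that projects within distance $\rho+1$ of $X$ and at least $m$ steps beyond that side. It is not a source. Its earlier new neighbors lie fewer than $m$ steps beyond the side, so there is exactly one of them. Its only other earlier neighbor in $\Sigma$ is directly below it, at height $g$. The site therefore has height $g+1$, lies exactly $m$ steps beyond the side, and used a $(2+b_x)$-mark.

These $\rho$ marks occur in chronological order. None of their rows lies in a wall, because the film continues on both sides of them. This contradicts (G4) and proves the claim.

Now take the rectangle near which height $g+n^6$ is reached. At each of the $n^6$ heights, the first new site near this rectangle has only one earlier neighbor in $\Sigma$, so it is a source. But there are at most $2n^5$ sources there. ∎

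Iterating Lemma 2 with all occupied sites, $b=H$ and $Z=\emptyset$ gives

$$M(t)\le M(0)+n^6+n^{13}V_H\,t. \tag{3}$$

If both fields are off, $V_H$ can be replaced by $V_0$.

In a mixed start, we can also iterate it with the rooted defects, $b=0$, and $Z$ the set of neighbors of strays. Under the hypothesis of Lemma 1, $Z$ has at most $n(2n+3)^3\le n^5$ sites per cube. Hence

$$\text{at each time }t\le\theta,\text{ all rooted defects lie below height }g(t)+n^6. \tag{4}$$

We turn to lower bounds on growth in regions without defects.

**Lemma 3 (filling).**

(i) Let $F$ be a rectangle with sides $A\ge B$, where $B\le6\ell$, containing a closed site. Let $q\in\{2,2-\eta,1+H\}$. Suppose that a majority $q$-mark closes any site of $F$ with a closed neighbor in $F$, and that a majority $(q+1)$-mark closes any site of $F$ with two. Then $F$ closes within time $Cn\beta(A/B)e^{-\beta q}$.

(ii) The following holds outside a further event of probability at most $e^{-cn}$. Let $Q$ be a box with sides between $\ell$ and $6\ell$ that contains, at time $t$, a connected closed set of diameter at least $\ell-1$. If no site of $Q$ has a defect neighbor at time $t+\tau/n^2$, then $Q$ is closed at that time.

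*Proof.* (i) Enlarge a closed rectangle one row at a time, first through squares up to side $B$ and then along the long direction. By (G1), a row of length $m$ acquires a closed site within time $ne^{-\beta q}/m$. It then closes within a further time $mne^{-\beta(q+1)}$. The total time is at most

$$ne^{-\beta q}\Big(2\sum_{m\le B}\frac1m+\frac AB+ABe^{-\beta}\Big),$$

and $B^2e^{-\beta}\le36$.

(ii) Let $Q'$ be $Q$ without its wall layer, if it has one. There are four steps.

*A closed path in $Q'$.* At the first time that $Q$ contains a closed path of diameter at least $\ell-1$, select one by a fixed rule. Move its wall sites one step inward and erase loops. This gives a path in $Q'$ of diameter at least $\ell-2$, each of whose sites is closed or has a closed wall neighbor.

Cut this path into pieces with between $\ell/3$ and $\ell$ sites. By the strong Markov property, each piece receives a majority $1$-mark within time $3ne^{-\beta}/\ell$, except with probability at most $e^{-n}$. A union bound over pieces and boxes gives the excluded event. By (R) and (G1), the whole path then closes through $2$-marks within a further time $n\ell e^{-2\beta}$.

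*Its bounding box.* Suppose that two closed boxes in $Q'$ share a site, which we take as origin. A site of their bounding box that lies in neither has at least two nonzero coordinates. It therefore has two neighbors in the bounding box that are closer to the origin in graph distance. By induction on that distance, the bounding box closes within time $18n\ell e^{-2\beta}$.

Merge consecutive portions of the path in pairs, in $O(\beta)$ rounds. This closes its bounding box within time $Cn\beta\ell e^{-2\beta}$.

*The rest of $Q'$.* This box has a side of length at least $\ell-1$. Add faces in the other two directions, always increasing the shorter side that is not yet complete. Then add faces in the remaining direction.

Each added face has one side of length at least $\ell-1$. Call its other side $B$. By (G1) and (i), the face closes within time $Cn\beta(\ell/B)e^{-2\beta}$. The sum of $1/B$ over all added faces is $O(\beta)$. Thus $Q'$ closes within time $Cn\beta^2e^{-3\beta/2}$.

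*The wall layer.* It acquires a closed site within time $ne^{-\beta(1-\eta)}/\ell^2$. By (i), it closes within a further time $Cn\beta e^{-\beta(2-\eta)}$.

Since $\eta<1/2$, the four steps take less than $n^2e^{-3\beta/2}=\tau/n^2$. ∎

Lemma 1 needs the front to pass quickly, while Lemma 3 needs defects to be sparse. The next lemma establishes both properties together. In Lemmas 4 and 5 the initial cluster is the seed plane, possibly with the column of Theorem 2(a).

Let $u(x)$ be the smaller of two times: the closing time of $x$, and the first time that $g$ reaches the height of $x$. In a pure start, $u(x)$ is just the closing time.

**Lemma 4 (sealing).** If $|x-y|\le\ell$, then $|u(x)-u(y)|\le\tau$. In particular, Lemma 1 and (4) apply throughout the window.

*Proof.* Suppose that $u(y)>u(x)+\tau$, and choose such a pair with $u(x)$ minimal. Put $\theta=u(x)+\tau$. By minimality, $\min(u,\theta)$ changes by at most $\tau$ over distance $\ell$, and hence by at most $n^3\tau$ over distance $R$. A stray $z$ is deposited at time $u(z)$. Therefore Lemma 1 and (4) apply up to time $\theta$.

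The height of $y$ exceeds $g(\theta)$. In a mixed start,

$$g(\theta)-g(\theta-\tau/2)\ge w\tau/2-n^6>3W.$$

By (4), no rooted defect comes within distance $2W$ of $y$ up to time $\theta-\tau/2$. Also, $g$ has not reached $x$ at time $u(x)$. Both statements are trivial in a pure start. So at time $u(x)$ the site $x$ is closed and $y$ is not. Some exposed site therefore lies within distance $\ell$ of $y$.

Partition each coordinate axis into intervals of length between $\ell$ and $2\ell$. This divides the film into blocks. Let shell $p$ consist of the blocks at block distance $p$ from the block of $y$. Each ball of Lemma 1, enlarged by one step, meets at most two consecutive shells. Hence there is $p\in[3,5n]$ such that no site in shells $p-1,p,p+1$ has a defect neighbor up to time $\theta-\tau/2$.

The exposed sites form a connected set containing the seed plane. At time $u(x)$ an exposed path thus crosses these three shells. Take a block of shell $p$ that it visits, and apply Lemma 3(ii) to the box formed by this block and all blocks touching it. Then apply Lemma 3(ii) successively to pairs of blocks of shell $p$ that share a face.

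The shell is connected through faces and has graph diameter $O(p)$, even when it is cut by a wall or by the seed plane. It therefore closes within time $Cn\cdot\tau/n^2<\tau/2$.

The region it encloses has diameter $O(n\ell)<W$. An empty component of diameter at least $W$ that contained $y$ would have to meet the closed shell, which is impossible. Thus $y$ is closed before time $\theta$, a contradiction. ∎

We now pass from closing times to actual spins and deposition times.

**Lemma 5 (a typical site).** Fix $x$, of height $k$. Outside an event of probability $o(1)$, uniformly in $x$, the inequality $k>g(u(x))+2W$ implies $S_x=s$ and $t_x\le u(x)+\tau$.

*Proof.* Let $\zeta$ be the first time that a site within distance $2W$ of $x$ is closed. This is a stopping time. The probability that this ball receives an $(\eta-1)$-mark during $(\zeta,\zeta+\tau_*]$ is at most $CW^3\tau_*e^{\beta(\eta-1)}=o(1)$. Exclude this event.

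Under the stated inequality, $u(x)$ is the closing time of $x$. Lemma 4 gives $u(x)+\tau\le\zeta+\tau_*$. By Lemma 1 and (4), no defect lies within distance $W+1$ of $x$ at time $u(x)$. If $x$ closes by being filled, we are done.

Otherwise $x$ belongs to an empty cavity of diameter less than $W$ whose occupied neighbors all have spin $s$. The first minority spin in the cavity would need an $(\eta-1)$-mark, so none appears before time $\zeta+\tau_*$.

Consider the directions $+i$, $+k$, and the direction away from the nearer wall. A cavity site whose neighbors in these three directions are occupied is filled by a majority $(3-\eta)$-mark. By (G1), the cavity fills within time $3Wne^{-\beta(3-\eta)}<\tau$. ∎

The last ingredient is fast growth along a wall. Let $H>1/2$ and consider a wall on which $sh_x=H$. Fix a time $\theta$ and a wall site $x$ of height $k$. Let $O$ be the set of defects present at time $\theta$ that lie within distance $10W$ of $x$ and at height at least $k-1$.

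Call $x$ *free* if no site of $O$ has an $i$-coordinate within 1 of that of $x$, or if no site of $O$ has a height within 1 of $k$.

**Lemma 6 (advance of a wall).** Suppose that $O$ is covered by fewer than $n$ balls of radius $n$, that $x$ is free, and that $x$ is closed at time $\theta-\Delta$. Let $y$ be a site of the same wall, with $|y-x|\le5W$ and height at least $k+W$. Then at time $\theta$ there is a closed wall square of side $\ell$ lying within distance $W/2$ of $y$.

*Proof.* Call a horizontal band of the wall *clean* if no site of $O$ has a height within 1 of the heights in the band. Define clean vertical bands in the same way, using $i$. By (R), Lemma 3(i) applies with $q=1+H$ inside a clean band, at heights at least $k$ and within distance $9W$ of $x$. Any coordinate interval of length $n(d+2n+3)$ contains a clean band of width $d$.

Initially $x$ is a closed square of side 1 in a clean band of width 1. Suppose we have a closed square of side $d$ in a clean band of width $d$, and put $d'=\min(2d,\ell)$. Close the band in its positive direction until it has crossed a perpendicular clean band of width $d'$. This needs a rectangle of aspect ratio at most $Cn^2$. From the crossing, close a square of side $d'$ in the new band, again extending in the positive direction.

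After $O(\beta)$ rounds we have a closed square of side $\ell$ in a clean horizontal band, within distance $Cn\ell$ of $x$. Follow this band to a clean vertical band of width $\ell$ within distance $Cn\ell$ of $y$. Then follow that band up to the height of $y$. These two rectangles also have aspect ratio at most $Cn^2$. The total time is at most $Cn^3\beta^2e^{-\beta(1+H)}<\Delta$. ∎

Suppose that the relevant defects are strays obeying Lemma 1. Locally they rule out fewer than $3n^2$ values of each coordinate. Consequently:

**(P)** Every straight wall segment of $3n^2$ sites contains a free site. Every cube of side $4\ell$ contains at most $9n^4$ wall sites that are not free.

We can now prove the theorems, including the passage to arbitrarily large $L$.

**Proof of Theorem 1(a) and (b).** Take $a=\min(\kappa,\varepsilon)/20$ and $\gamma=a/3$, so that $kL_0\le\mathcal N$. All deposition times obtained below are less than $k$. By (F), a film with $L\ge kL_0$ may therefore be replaced by one of width $kL_0$ with the same surroundings of $x$. We may also switch off any field at distance greater than $kL_0/4$ from $x$.

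In (a) we have a pure start with $s=+1$. The same is true at the center in (b), with both fields off. Lemmas 4 and 5 give

$$t_x\le(k/\ell+2)\tau\le n^5ke^{-2\beta}.$$

Inequality (3) gives $k/t_x\le2n^{13}e^{2\beta}$. Hence $|\alpha_x-2|\le14a$. Lemma 5 also gives $S_x=+1$.

For $j=1$ in (b), switch off the field at $j=L$, which again gives a pure start. Apply Lemma 6 repeatedly with targets $y_m=(i,1,1+2mW)$. Property (P) supplies a free starting site, first in the seed and then in each square obtained. A square near $y_m$ is thus closed at time $m\Delta$. By Lemmas 4 and 5 and by (2), we have $S_x=+1$ and

$$t_x\le k\Delta/(2W)+\tau_*\le n^3k/V_H.$$

Inequality (3) gives the matching bound. ∎

**Proof of Theorem 1(c).** Use the same $a$ and $\gamma$. Here $L\le k\le\mathcal N$. Either wall may be ahead, so we follow the highest point of the film. We claim that for every $m\ge0$ in the window,

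$$M((m+1)\Delta)\ge M(m\Delta)+2W. \tag{5}$$

Over a time interval of length $2\Delta$, each wall can be studied separately. Restart the process at the beginning of the interval with the opposite field switched off. By (G5), this changes nothing within distance $L/2$ of the wall. Take $s$ to be the sign favored by that wall. The hypothesis of Lemma 1 is automatic, because $2\Delta\le\tau_*$.

For $m=0$, apply Lemma 6 on the wall $j=1$ to a free site of the seed, with a target $4W$ higher. This gives (5).

For $m\ge1$, write $t_0=(m-1)\Delta$, $t_1=m\Delta$ and $t_2=(m+1)\Delta$. Put $g_*=M(t_1)-W$. By induction, $g_*\ge M(t_0)+W$. For each wall, use a mixed start at time $t_0$ with $g_0=M(t_0)$. By (2) and (4), up to time $t_2$ the rooted defects stay below

$$M(t_0)+2w\Delta+n^6<g_*.$$

Property (P) therefore holds above height $g_*$ on both walls, with $\theta=t_2$.

Suppose that no free wall site above $g_*$ is occupied at time $t_1$. Apply Lemma 2 repeatedly on $[t_0,t_1]$ to all occupied sites of the original film, starting from height $g_*$. Take $b=0$, and let $Z$ be the wall sites above $g_*$ that are not free. The result is

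$$M(t_1)\le g_*+w\Delta+n^6<M(t_1),$$

which is absurd. So a free wall site above $g_*$ is occupied at time $t_1$. Lemma 6, with a target $4W$ above it, proves (5).

Some site of height $k$ is consequently occupied by time $(k/(2W)+1)\Delta$. It is joined to $x$ by a path of at most $2L$ steps. Every perimeter site fills at rate $2\cosh(\beta\phi)\ge2$. With probability tending to one, $x$ is therefore filled within a further time $2L\le2k/L_0$. Hence $t_x\le n^3k/V_H$, and (3) completes the proof. ∎

**Proof of Theorem 2.** By (F), we may take $L=kL_0$ and switch off the field at $j=1$. We use a mixed start with $s=-1$ and $g_0=1$.

Suppose that at some time $t_0$ a vertical segment of $3n^2$ sites on the wall $j=L$ is closed. Let its lowest site be $(i_0,L,k_0)$, and assume that

$$k_0\ge w(t_0+\Delta)+2n^6. \tag{6}$$

By (4), the rooted defects stay below height $k_0-1$ until time $t_0+\Delta$. So (P) and Lemma 6 apply.

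Iterate Lemma 6 with targets at heights $k_0+2mW$, moving sideways by at most $2W$ at each step. The targets rise by $2W$ per step, whereas the bound $1+wt+n^6$ on the rooted defects rises by $w\Delta\le\ell$. The iteration therefore continues, and it reaches the $m$th target by time $t_0+m\Delta$.

Now let $k\ge\max(4k_0,L_0)$ and $|i-i_0|\le2k/3$. Lemma 4 gives

$$u(x)\le t_0+\frac{k\Delta}{2W}+\tau_*+\frac{(L-j)\tau}{\ell}. \tag{7}$$

By (2) and (6), it follows that

$$wu(x)\le k/4+k/n^2+w\tau_*+2n^{17}(L-j).$$

Both $w\tau_*$ and $W$ are $o(L_0)$. If $L-j\le k/n^{18}$, we obtain $g(u(x))+2W<k$, and Lemma 5 gives $S_x=-1$. It remains to produce a segment satisfying (6).

(a) Take $a=\min(\kappa,\varepsilon)/20$ and $\gamma=a/3$. Then

$$w\Delta=n^{17}e^{\beta(1-H)},\qquad n^{20}e^{\beta\max(1-H,0)}\le r\le e^\beta.$$

The top $3n^2$ sites of the column satisfy (6) with $t_0=0$. Since $e^{-\varepsilon\beta}\le n^{-18}$, this proves (a).

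(b) Take $a=1/50$. This is allowed because $H>0.99$, and $kL_0\le\mathcal N$ because $\gamma<1/100$. Choose $\varepsilon>0$ with $\max(1-H,0)+\varepsilon<\gamma$. Let $r$ and $n_1\le n$ be the column length and the scale parameter of part (a) for this $\varepsilon$.

Consider first an auxiliary film of width $L_0$. During its first $r$ deposits, the total rate lies between $L_0^2$ and $e^{C\beta}$. Each successive down spin of the column has rate at least $e^{-\beta}$. With probability at least $e^{-C\beta r}$, the first $r$ deposits therefore build exactly this column, and do so before time $1/2$.

Restart at that moment and run the iteration above, with parameter $n_1$, for a time $1/2$. With probability tending to one, it closes a wall square of side $\ell$ at height $(1+o(1))V_H/n_1^2$. A site that is closed for the parameter $n_1$ is also closed for $n$.

Let $E$ be the event that, at time 1, a wall square of side $\ell$ with $|i|\le e^\beta$ is closed at heights between $V_H/(2n^2)$ and $V_H$. We have shown that $E$ has probability at least $p=e^{-C\beta r}$. It depends on the state of at most $e^{C\beta}$ sites.

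In the large film, consider $N=\lceil\beta/p\rceil$ translates of $E$, spaced $2L_0$ apart and starting at the $i$-coordinate of $x$. Since $\beta r=o(e^{\gamma\beta})$, they all lie within lateral distance $k/2$ of $x$. By (F), they coincide with $N$ independent copies of the auxiliary event, except with probability at most $Ne^{C\beta-cL_0}=o(1)$. Thus at least one of them occurs with probability at least $1-e^{-\beta}-o(1)$.

The resulting square satisfies (6) with $t_0=1$, because

$$V_H/(2n^2)\ge\tfrac12e^{2.45\beta},\qquad w(1+\Delta)+2n^6\le3e^{2.26\beta}.$$

Finally, $e^{-\beta/2}\le n^{-18}$. This proves (b). ∎

Let us compare these results with the numerical diagram of [3]. In a wide film, the ratio of the speed of the favored wall to that of the bulk is

$$\exp\!\Big[\frac{\max(0,\,H-1/2)+o(1)}{T}\Big].$$

The onset of wall-driven growth thus tends to $H=1/2$ as $T\to0$, a feature not anticipated in [3]. Theorem 1(c) shows the same threshold in the long geometry used there.

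In the situations of Theorem 2, inequality (7) gives $\alpha_x\ge H+3/2-3a$ on the wall $j=L$, while $\alpha_x\le2+14a$ at the center. Both walls then outrun the center, and each carries its own sign. This is the wet, concave pattern called Region IV in [3].

The results have three limits.

* The film length is finite, although doubly exponential in $1/T$. Nothing is proved about $k\to\infty$ at fixed $T$.
* For $H<1/2$, the wall and bulk speeds are shown to agree only on the exponential scale. The microscopic contact angles are not determined.
* The wetting threshold is bounded but not located. Spontaneous wetting is excluded for $H<1/2$ and proved for $H>0.99$, and the latter constant has not been optimized. Theorem 2 concerns films so wide that the walls act independently. It shows that $H=1$ is not the threshold in that geometry, but it leaves open the stationary threshold when $k\to\infty$ is taken before $L\to\infty$.

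## 4 Conclusions

At low temperature, magnetic Eden films with competing walls grow with the exact activation exponent $\max(2,H+3/2)$. The change from bulk-driven to wall-driven growth occurs at $H=1/2$, in both wide and long films. Below this field the film remains ordered and nonwet over doubly exponential lengths. Above it, a finite nucleus wets the disfavored wall of a wide film, and such nuclei arise spontaneously at fields below $H=1$.

The proof replaces monotonicity by two estimates that sustain each other: a fast front leaves only sparse minority droplets, and sparse droplets cannot stop the front. The construction in Theorem 2 suggests that spontaneous wetting at length $\exp(e^{\gamma/T})$ sets in at $H=1-\gamma$ for every $\gamma<1/2$. This remains a conjecture.
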